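\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\mathbb{C}H^{n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Periodic orbits of complex hyperbolic outer billiards]{Periodic orbits of outer billiards in complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a smooth, closed, quadratically convex hypersurface of the complex hyperbolic space $\CH$ of holomorphic curvature $-4$. For $n=2$, Godoy and Salvai associated an outer billiard map $B$ with $N$. They asked for conditions under which $B$ has three-periodic orbits, and whether $N$ is a sphere when every orbit lies in a complex line. We construct $B$ for all $n\geq 2$ and answer both questions.

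If $N$ lies in an open ball of radius $\frac14\log 3$, then $B$ has at least $2n$ three-periodic orbits. Both the radius and the number $2n$ are optimal. For $N$ of any size, $B$ has orbits of every sufficiently large prime period. Finally, geodesic spheres are the only hypersurfaces for which every orbit lies in a complex line.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The outer billiard about a plane oval sends an exterior point to its mirror image in the point where one of its two tangent lines touches the oval. The system became widely known through Moser's work on stability \cite{Moser}. Tabachnikov studied it in the hyperbolic plane \cite{Thyp}, and also in the symplectic space $\R^{2n}$ \cite{Tdual}, where one uses the characteristic lines of a convex hypersurface. In \cite{Tthree} he proved that in $\R^{2n}$ there are always at least $2n$ three-periodic orbits, and that this bound is attained. See \cite{ACT} for further periodic orbits in the flat case.

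Godoy and Salvai \cite{GS} constructed the outer billiard map in the complex hyperbolic plane and left two questions open. The first is to find conditions on the hypersurface that guarantee a three-periodic orbit. Some condition is needed, because large spheres have no such orbit, but existence was not known even for hypersurfaces contained in an arbitrarily small ball. The second is whether geodesic spheres are the only hypersurfaces all of whose orbits lie in complex lines. Its flat counterpart was settled by Karasev and Sharipova \cite{KS}. We answer both questions, in all dimensions.

\subsection{The definition of the outer billiard map on $\CH$}
Throughout, $n\geq2$ and $\CH$ has holomorphic sectional curvature $-4$. We write $J$ for its complex structure, $\omega=\langle J\cdot,\cdot\rangle$ for its K\"ahler form and $d$ for its distance. A \emph{complex line} is a complete totally geodesic complex curve. It is a hyperbolic plane of curvature $-4$.

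By a \emph{table} we mean the boundary $N$ of a compact convex set $K\subset\CH$ with nonempty interior, such that $N$ is smooth and quadratically convex. That is, if $\nu$ is the outward unit normal, the shape operator $A=\nabla\nu$ is positive definite. Put $U=\CH\setminus K$ and
\[
F:N\times\R\to\CH,\qquad F(p,t)=\exp_p\bigl(tJ\nu(p)\bigr).
\]

\begin{theorem}\label{thm:def}
The restrictions $F_+$ and $F_-$ of $F$ to $N\times(0,\infty)$ and $N\times(-\infty,0)$ are diffeomorphisms onto $U$. The outer billiard map
\[
B:U\to U,\qquad B(F(p,-t))=F(p,t)\quad(t>0),
\]
is a symplectomorphism.
\end{theorem}

For $n=2$ this is the main result of \cite{GS}, where the opposite orientation is used.

\subsection{Three-periodic orbits}
An orbit is counted as a subset of $U$. Geodesic triangles are allowed to be degenerate.

\begin{theorem}\label{thm:three}
Suppose that any three points of the table $N$ are the midpoints of the sides of some geodesic triangle. Then $B$ has at least $2n$ three-periodic orbits. The hypothesis holds whenever $N$ is contained in an open ball of radius $\frac14\log3$.
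\end{theorem}

We do not claim that the hypothesis is necessary for the existence of an orbit. However, neither constant can be improved.

\begin{proposition}\label{prop:sharp}
a) A geodesic sphere of radius $r$ has a three-periodic orbit if and only if $r<\frac14\log3$.

\smallskip
b) Every sphere of radius $r<\frac14\log3$ is a $C^\infty$ limit of tables with exactly $2n$ three-periodic orbits.
\end{proposition}

In $\R^{2n}$ the orbits are critical points of the symplectic area of inscribed triangles. The obstacle met in \cite{GS} was to carry this principle over to $\C H^2$. We use instead the area of the triangle having the three given points as \emph{midpoints}. In flat space the two functions are proportional, but here they are not. Areas of polygons as functions of their midpoints were considered on symmetric spaces by Weinstein \cite{W} and by Rios and Ozorio de Almeida \cite{RO}. The use of the $\Z_3$ symmetry, and the perturbation of a sphere in part (b), follow \cite{Tthree}.

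\subsection{Further dynamical properties of $B$}
No restriction on the size of the table is needed when the period is large.

\begin{theorem}\label{thm:large}
For every table there is $k_0$ such that $B^k$ has a fixed point for all $k\geq k_0$. In particular, $B$ has an orbit of least period $k$ for every prime $k\geq k_0$.
\end{theorem}

The last theorem answers the second question of \cite{GS}, under a weaker hypothesis.

\begin{theorem}\label{thm:planar}
The points $B^{-1}(x)$, $x$, $B(x)$ lie in a complex line for every $x\in U$ if and only if $N$ is a geodesic sphere.
\end{theorem}

\section{Preliminaries}

\subsection{The complex hyperbolic space}
A general reference is \cite{Goldman}. On $\C^{n+1}$ let
\[
h(z,w)=z_0\bar w_0-z_1\bar w_1-\dots-z_n\bar w_n .
\]
The points of $\CH$ are the complex one-dimensional subspaces on which $h$ is positive. We represent them by unit lifts $z$, with $h(z,z)=1$, and then $\cosh d(z,w)=|h(z,w)|$. The tangent space at $z$ is $z^\perp$, with metric $-\re h$, with $J=i$ and with $\omega=\im h$. For a unit tangent vector $v$ at $p$, the curve $\cosh t\,p+\sinh t\,v$ is the horizontal lift of the geodesic $\exp_p(tv)$. The geodesic reflection in $p$ is induced by the $h$-unitary map
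\[
s_pz=2h(z,p)p-z .
\]

Fix $o=(1,0,\dots,0)$; by homogeneity it can be any point. The section $x\mapsto(\sqrt{1+|x|^2},x)$ identifies $\CH$ with $\C^n$, and $|x|=\sinh d(o,x)$. On the set of unit lifts, the form $\vartheta=\frac12\im h(z,dz)$ vanishes on horizontal vectors, and $d\vartheta$ is the pullback of $\omega$. Moreover,
\begin{equation}\label{eq:theta}
\vartheta=\lambda-\tfrac12\,d\arg z_0,\qquad\text{where }\lambda=\tfrac12\im\textstyle\sum_j\bar x_j\,dx_j .
\end{equation}
Thus $\omega=d\lambda$ is the standard symplectic form in the coordinates $x$. The integral of $\lambda$ along a closed curve is its \emph{symplectic area}.

\subsection{Geodesic segments and their midpoints}
Write a tangent vector at $p$ as $V=\sinh(2t)\,v$, with $|v|=1$ and $t\ge0$, and put
\[
E(V)=\exp_p(tv).
\]
This defines a smooth map $E:T\CH\to\CH$. Each oriented geodesic segment goes from $E(-V)$ to $E(V)$ for a unique $V$, based at its midpoint and depending smoothly on its ends. Let $a(V)$ be the integral of $\lambda$ along this segment.

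\begin{lemma}\label{lem:var}
Let $x_\pm=E(\pm V)$ and let $p$ be the foot point of $V$. As $1$-forms on $T\CH$,
\begin{equation}\label{eq:key}
x_+^*\lambda-x_-^*\lambda-da=\omega(V,dp).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $V\neq0$. Choose local lifts $z_\pm=w\pm u$ of $x_\pm$, with $w=\cosh t\,p$ and $u=\sinh t\,v$. They are joined by a horizontal lift of the segment, along which $\arg z_0$ increases by $2a$, by (\ref{eq:theta}). So the left side of (\ref{eq:key}) equals
\[
z_+^*\vartheta-z_-^*\vartheta=\im h(w,du)+\im h(u,dw).
\]
Differentiating $h(w,u)=0$ shows that the two summands are equal. Their sum is therefore $2\sinh t\cosh t\,\im h(v,dp)=\omega(V,dp)$.
\end{proof}

\begin{lemma}\label{lem:jac}
Let $V(s)$ be a vector field along a curve with initial velocity $Y$, and let $V'$ be its covariant derivative at $s=0$. If $\frac{d}{ds}\big|_0E(V(s))=0$, then $V'=-\Lambda Y$ for a positive definite symmetric operator $\Lambda$ commuting with $J$. In particular, $\omega(V',Y)=0$.
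\end{lemma}

\begin{proof}
If $V(0)=0$, the derivative is $Y+\frac12V'$ and we take $\Lambda=2$. Otherwise write $V=\sinh(2t)v$. Denote by subscripts $1,2,3$ the components of a vector along $v$, along $Jv$, and orthogonal to both. The operator $R(\cdot,v)v$ equals $0,-4,-1$ on these three subspaces. By the Jacobi equation, the derivative of $E(V(s))$ is the parallel translate of
\[
(t'v+Y_1)+\bigl(\cosh 2t\;Y_2+\tfrac12\sinh2t\;v'_2\bigr)+\bigl(\cosh t\;Y_3+\sinh t\;v'_3\bigr).
\]
Now $V'=2t'\cosh 2t\;v+\sinh2t\;v'$. If the three terms above vanish, we obtain
\[
V'=-2\cosh2t\,(Y_1+Y_2)-2\cosh^2t\;Y_3 .
\]
The last assertion holds because $J\Lambda$ is skew-symmetric.
\end{proof}

\section{The smoothness and the symplectic property of the outer billiard map}

As in \cite{GHS,GS}, we deduce the smoothness of $B$ from the nonsingularity of $F_\pm$. The covering argument is that of \cite{GS}.

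\begin{proof}[Proof of Theorem \ref{thm:def}]
A geodesic tangent to $N$ leaves $K$ immediately in both directions and, by convexity, does not return. So $F_\pm$ take values in $U$.

We have $F(p,t)=E(\mu J\nu(p))$ with $\mu=\sinh 2t$. Let $t\neq0$ and let $(Y,t')$ be in the kernel of $dF$. Then $V'=\mu'J\nu+\mu JAY$, and Lemma \ref{lem:jac} gives
\[
0=\omega(V',Y)=-\mu\langle AY,Y\rangle .
\]
Hence $Y=0$. Then $V'=0$, and so $t'=0$. Thus $F_\pm$ are local diffeomorphisms.

They are proper as maps to $U$, since $|t|=d(p,F(p,t))$ is bounded above and away from zero when $F(p,t)$ lies in a compact subset of $U$. So they are coverings. Now $N$ is diffeomorphic to $S^{2n-1}$ and $U$ to the simply connected space $S^{2n-1}\times\R$. Therefore $F_\pm$ and $B$ are diffeomorphisms.

Finally, the right side of (\ref{eq:key}) vanishes on the line bundle $\R J\nu$ over $N$. Hence $B^*\lambda-\lambda$ is exact and $B^*\omega=\omega$.
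\end{proof}

We shall twice need to pass to a limit of closed polygons.

\begin{lemma}\label{lem:limit}
Fix $k$ and consider a sequence of closed geodesic $k$-gons, whose $i$-th sides go from $E(-\mu_iJ\nu_i)$ to $E(\mu_iJ\nu_i)$, with $\mu_i>0$ and $|\nu_i|=1$. Suppose that each $\mu_i$ converges and that $\nu_i\to\nu(p_i)$ for some $p_i\in N$. Then the vertices converge to points $x_i\in U$ with $B(x_i)=x_{i+1}$, indices being taken modulo $k$.
\end{lemma}

\begin{proof}
We must show that every $\mu_i$ has a positive limit. The ends of a side converge to points of $U$ if this limit is positive, and to a point of $N$ if it is zero. So if one limit is zero, all of them are, and the polygons shrink to a point $p\in N$. In the coordinates $x$, the directions of all the differences of consecutive vertices then converge to that of $J\nu(p)$. This is impossible, since these differences add up to zero.
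\end{proof}

\section{The three-periodic orbits}

Given points $p_1,p_2,p_3$, write $s_i=s_{p_i}$ and $g=s_3s_2s_1$. A triangle $x_1x_2x_3$ has $p_i$ as the midpoint of $x_ix_{i+1}$ for all $i$ exactly when $x_1$ is a fixed point of $g$, $x_2=s_1x_1$ and $x_3=s_2x_2$.

\begin{lemma}\label{lem:unique}
The isometry $g$ has at most one fixed point in $\CH$.
\end{lemma}

\begin{proof}
Suppose there are two. Their lifts are eigenvectors of $g$ with unimodular eigenvalues, and they are not $h$-orthogonal. So they have the same eigenvalue $\sigma$. Their span contains a nonzero vector $w\perp p_1$. Then $s_1w=-w$, and hence $s_3s_2w=-\sigma w$. The eigenvalues of $s_3s_2$ are $1$ and $e^{\pm2d(p_2,p_3)}$. Therefore $\sigma=-1$.

Let $z_1$ be a unit lift of one of the fixed points, and put $z_{i+1}=s_iz_i$. Then $z_4=-z_1$, and
\[
c_i:=h(z_i,z_{i+1})=2|h(z_i,p_i)|^2-1\geq1 .
\]
Write $z_1=c_1z_2+u_1$ and $z_3=c_2z_2+u_2$, where $u_i\perp z_2$ and $|u_i|^2=c_i^2-1$. We get
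\[
-c_3=\re h(z_3,z_1)\geq c_1c_2-|u_1||u_2|>0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:exist}
If $d(o,p_i)<\frac14\log3$ for $i=1,2,3$, then $g$ has a fixed point in $\CH$.
\end{lemma}

\begin{proof}
The points at infinity are represented by the null vectors $(1,\xi)$, with $\xi$ a unit vector of $\C^n$. Suppose that a reflection $s_p$ sends $z=(1,\xi)$ to $z'=c\,(1,\xi')$. Put $q=1-\sum_j\xi_j\bar\xi'_j$ and $\ell=|\xi-\xi'|$. Then $\re q=\ell^2/2$ and $|q|\leq\ell$. Also,
\[
\bar cq=h(z,z')=2|h(z,p)|^2>0,
\]
so $c$ and $q$ have the same argument $\varphi$. Since $z+z'$ is a multiple of $p$,
\[
\cosh^2d(o,p)=\frac{|1+c|^2}{2|c||q|}\geq\frac{1+\cos\varphi}{|q|}=\frac1{|q|}+\frac{\re q}{|q|^2}\geq\frac1\ell+\frac12 .
\]
That is, $\ell\geq2/\cosh(2d(o,p))$. As $\cosh(\frac12\log3)=2/\sqrt3$, each $s_i$ moves every $\xi$ by more than $\sqrt3$.

If $g$ fixed a point $\xi_1$ at infinity, the unit vectors $\xi_1$, $\xi_2=s_1\xi_1$ and $\xi_3=s_2\xi_2$ would be at mutual distances greater than $\sqrt3$. This contradicts
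\[
\textstyle\sum_{i<j}|\xi_i-\xi_j|^2=9-|\xi_1+\xi_2+\xi_3|^2\leq 9 .
\]
By Brouwer's theorem, $g$ has a fixed point in the closed ball compactifying $\CH$. This point must lie in $\CH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The last assertion is Lemma \ref{lem:exist}. Assume the hypothesis. By Lemma \ref{lem:unique}, each $(p_1,p_2,p_3)\in N^3$ is the triple of midpoints of a unique triangle $x_1x_2x_3$. The differential of $g$ at $x_1$ fixes no nonzero vector, since otherwise $g$ would fix a geodesic pointwise. By the implicit function theorem, the vertices are smooth functions on $N^3$. So are the vectors $V_i\in T_{p_i}\CH$ defined by $x_i=E(-V_i)$ and $x_{i+1}=E(V_i)$. Let
\[
\Phi:N^3\to\R,\qquad\Phi=a(V_1)+a(V_2)+a(V_3),
\]
be the symplectic area of the triangle. It is invariant under cyclic permutations and changes sign under transpositions. Adding the identities (\ref{eq:key}) for the three sides, we find
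\begin{equation}\label{eq:dPhi}
d\Phi=-\textstyle\sum_i\omega(V_i,dp_i).
\end{equation}

Consider a critical point at which $\Phi>0$. The vertices are distinct, since otherwise the area would vanish. By (\ref{eq:dPhi}), $V_i=\mu_iJ\nu(p_i)$ with $\mu_i\neq0$. So $x_{i+1}=B^{\pm1}(x_i)$, according to the sign of $\mu_i$. Opposite signs of $\mu_i$ and $\mu_{i+1}$ would give $x_{i+2}=x_i$. Hence the signs agree and $\{x_1,x_2,x_3\}$ is a three-periodic orbit. The orbit determines the critical point up to a cyclic permutation.

The group $\Z_3$ acts freely on $\{\Phi>0\}$, because $\Phi$ vanishes on the diagonal. It remains to find $2n$ critical points on the manifold $W=\{\Phi>0\}/\Z_3$.

Take $o$ in the interior of $K$ and put $\zeta=e^{2\pi i/3}$. For a unit vector $u\in T_o\CH$, let $p_j(u)$ be the point where the ray from $o$ with velocity $\zeta^ju$ meets $N$. The map
\[
P:S^{2n-1}\to N^3,\qquad P(u)=(p_1(u),p_2(u),p_3(u)),
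\]
is continuous and $\Z_3$-equivariant. We claim that $\Phi\circ P>0$. The three points lie in the complex line $L$ tangent to $u$, where they form a positively oriented triangle around $o$. The reflections $s_j$ preserve $L$, so $g$ commutes with the nearest point projection onto $L$. By uniqueness, $x_1$ lies in $L$, and so do $x_2$ and $x_3$. In a hyperbolic plane, a degenerate triangle has collinear midpoints, and a nondegenerate one has the same orientation as its triangle of midpoints. Thus $x_1x_2x_3$ is positively oriented. Since $\omega|_L$ is the area form, the claim follows.

Choose $c>0$ with $\Phi\circ P\geq c$, and suppose that $\Phi$ has a finite number $m$ of critical points on $W$. The set $\{\Phi\geq c\}/\Z_3$ is compact. By the Lusternik--Schnirelmann theorem \cite{Palais}, it is covered by $m$ open sets, each contractible in $W$. The covering $\{\Phi>0\}\to W$ is trivial over each of them. Pulling back by $P$ and using a partition of unity, we obtain an equivariant map from $S^{2n-1}$ to the join of $m$ copies of $\Z_3$, which is a free complex of dimension $m-1$. By Dold's theorem \cite{Dold}, there is no equivariant map from an $l$-connected space to a free complex of dimension at most $l$. Hence $m-1>2n-2$, that is, $m\geq2n$.
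\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
a) Let $N$ be the sphere of radius $r$ about $o$. Its characteristic geodesics lie in complex lines through $o$. The trigonometry of right triangles in curvature $-4$ gives
\begin{equation}\label{eq:sphere}
B(x)=e^{i\theta}x,\qquad\cos\frac\theta2=\frac{\tanh2r}{\tanh(2d(o,x))},\qquad0<\theta<\pi .
\end{equation}
The value $\theta=2\pi/3$ is attained if and only if $\tanh2r<\frac12$, that is, $r<\frac14\log3$.

\smallskip
b) For a smooth function $f$ on $S^{2n-1}$, let $N_\varepsilon$ be parametrized by $u\mapsto\exp_o((r+\varepsilon f(u))u)$. For small $\varepsilon$ it is a table to which Theorem \ref{thm:three} applies. Regard its area function $\Phi_\varepsilon$ as a function on $(S^{2n-1})^3$. By (\ref{eq:sphere}), the three-periodic orbits of $N_0$, ordered by $B$, correspond to the critical manifold $Z=\{(u,\zeta u,\zeta^2u)\}$.

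This manifold is nondegenerate. Indeed, consider a variation in the kernel of the Hessian. By (\ref{eq:dPhi}), each $V_i$ moves tangentially to the line bundle $\R J\nu$, so $x_{i+1}'=dB(x_i')$. The variation is therefore determined by $x_1'$, which is fixed by $dB^3$. In (\ref{eq:sphere}), $\theta$ has positive derivative with respect to $d(o,x)$. Hence the fixed vectors of $dB^3$ form a space of dimension $2n-1=\dim Z$.

Formula (\ref{eq:dPhi}) holds for arbitrary variations of the midpoints. It shows that the restriction of $\partial_\varepsilon\Phi_\varepsilon|_{\varepsilon=0}$ to $Z$ is a positive constant times $\sum_jf(\zeta^ju)$. Take
\[
f(u)=\textstyle\sum_jj|u_j|^2+\tau\sum_j\re u_j^3
\]
with $\tau>0$ small. The first sum has $n$ nondegenerate critical circles, and the second has six nondegenerate critical points on each of them. So $f$ is a $\Z_3$-invariant Morse function with $6n$ critical points. By the implicit function theorem, for small $\varepsilon\neq0$ the function $\Phi_\varepsilon$ has exactly $6n$ critical points in a fixed neighborhood of $Z$. They give $2n$ orbits.

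There are no others. The vertices of triangles with midpoints on $N_\varepsilon$ stay bounded as $\varepsilon\to0$, by continuous dependence on the midpoints. So Lemma \ref{lem:limit} shows that the three-periodic orbits of $N_\varepsilon$ accumulate only on those of $N_0$.
\end{proof}

\section{The orbits of large period}

We approximate $B$ by Hamiltonian diffeomorphisms of $\CH\cong\C^n$ and find periodic orbits whose action is bounded independently of the period. The vector field of a Hamiltonian $G_s$ is $J\nabla G_s$, and the \emph{action} of a trajectory is $\int(\lambda-G_s\,ds)$. Both depend only on $\lambda$ and $G_s$. We use the following form of the minimax argument of Hofer and Zehnder \cite[Chapter 3]{HZ}.

\begin{lemma}\label{lem:HZ}
Let $Q_s\geq0$, $s\in[0,1]$, be a Hamiltonian on $\C^n$ which is smooth except for finitely many jumps in $s$. Suppose that $Q_s$ vanishes on a fixed neighborhood of $0$, and equals $b\pi|x|^2-b'$ outside a fixed compact set, where $b>1$ is not an integer. If $Q_s\geq\pi|x|^2-C$ everywhere, then there is a closed trajectory, defined on $[0,1]$, with action in $(0,C]$.
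\end{lemma}

\begin{proof}
For loops $x=\sum_j x_je^{2\pi ijs}$ in the Sobolev space $H^{1/2}$, the action is
\[
\pi\textstyle\sum_j j|x_j|^2-\int_0^1Q_s(x)\,ds .
\]
The second term has compact gradient, and the Palais--Smale condition holds because $b\notin\Z$. Since $Q_s\leq\mathrm{const}\,|x|^3$, the action has a positive lower bound on a small sphere in the space of positive frequencies.

Consider the half-space of loops $x=y+te^{2\pi is}e_1$, where $t\geq0$ and $y$ has only frequencies $j\leq0$. There the first term is at most $\pi\int|x|^2$, so the action is at most $C$. It is nonpositive for $t=0$, and it tends to $-\infty$ at infinity because $b>1$. The linking theorem \cite{BR,HZ} gives a critical value between the infimum on the small sphere and the supremum on the half-space.
\end{proof}

Take $o$ in the interior of $K$ and let $\delta=d(\cdot,K)$. This function is convex. Its gradient on $U$ extends $\nu$ to a smooth unit field on $\overline U$, which we also call $\nu$.

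\begin{lemma}\label{lem:pos}
There is $c>0$ such that $a(\sinh(2t)J\nu(p))\geq2c\min(t,1)$ for all $t\geq0$ and all $p\in\overline U$ with $\delta(p)\leq1$.
\end{lemma}

\begin{proof}
Along the horizontal lift $z(s)=\cosh s\,p+\sinh s\,i\nu$, formula (\ref{eq:theta}) gives
\[
\lambda(z')=\frac{\im(\bar z_0z_0')}{2|z_0|^2}.
\]
The numerator is constant because $z''=z$. At $s=0$ it is half the derivative of $\cosh^2d(o,\cdot)$ in the direction $\nu$. This is positive, since rays from $o$ cross $N$ and its outer parallel hypersurfaces transversally and outwards. So $\lambda(z')>0$ for all $s$, and the estimate follows by compactness.
\end{proof}

Fix a smooth function $f$ with $f=0$ on $(-\infty,0]$, $f''>0$ on $(0,\infty)$, and $f'$ unbounded. For $\eta\in(0,1)$ and $s\in[0,1]$, put
\[
\varepsilon=1-s+s\eta,\qquad H_s=s\varepsilon f(\delta/\varepsilon),\qquad E_s^\pm(p)=E\bigl(\pm J\nabla H_s(p)\bigr).
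\]
The functions $H_s$ are smooth and convex, and vanish on $K$. The segment from $E_s^-(p)$ to $E^+_s(p)$ is either a point or tangent at $p$ to a level set of $\delta$. By convexity,
\begin{equation}\label{eq:delta}
\delta(E_s^\pm(p))\geq\delta(p).
\end{equation}

\begin{lemma}\label{lem:iso}
The maps $E_s^\pm$ are diffeomorphisms of $\CH$. The isotopy $\phi_s=E_s^+\circ(E_s^-)^{-1}$ is generated by a Hamiltonian $G_s\geq0$ which vanishes on $K$ and satisfies $G_s\geq g_0$ on $\{\delta\geq1\}$, with $g_0>0$ independent of $s$ and $\eta$. The trajectory starting at $x=E_1^-(p)$ has action
\[
S(x)=a(J\nabla H_1(p))-H_1(p).
\]
\end{lemma}

\begin{proof}
If $dE_s^\pm(Y)=0$, Lemma \ref{lem:jac} gives $\operatorname{Hess}H_s(Y,Y)=0$. The Hessian is semidefinite, so $\nabla_Y\nabla H_s=0$. Then $\Lambda Y=0$ and $Y=0$. By (\ref{eq:delta}) the maps are proper, and hence they are diffeomorphisms.

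Regard $p=(E_s^-)^{-1}(x)$, $V=J\nabla H_s(p)$ and $\phi=\phi_s(x)$ as functions of $(s,x)$. Since $\omega(V,\cdot)=-\langle\nabla H_s,\cdot\rangle$, formula (\ref{eq:key}) becomes
\[
\phi^*\lambda-\lambda-(\partial_sH_s)(p)\,ds=d\bigl(a(V)-H_s(p)\bigr).
\]
Its exterior derivative shows that $\phi_s$ is generated by $G_s=(\partial_sH_s)\circ(E_s^+)^{-1}$. Integrating it along $[0,1]\times\{x\}$ gives the action.

With $u=\delta(p)/\varepsilon$, we compute
\[
(\partial_sH_s)(p)=\varepsilon f(u)+(1-\varepsilon)\bigl(uf'(u)-f(u)\bigr).
\]
Both $f(u)$ and $uf'(u)-f(u)$ vanish at $0$ and are strictly increasing for $u\geq0$. Moreover $|\nabla H_s(p)|=sf'(u)$, so
\[
\delta(E_s^+(p))\leq u+\tfrac12\operatorname{arsinh}f'(u).
\]
When the left side is at least $1$, the number $u$ has a positive lower bound depending only on $f$. This gives $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
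Let $D_r$ denote the closed ball of radius $r$ about $o$. Choose $r$ with $\{\delta\leq1\}\subset D_r$. Put $C=\pi\sinh^2r$, take an integer $M>C/c$, and let $\rho=r+1+2rM$. We show that $B^k$ has a fixed point whenever
\[
k\geq M\qquad\text{and}\qquad kg_0\geq\pi\sinh^2(\rho+1).
\]

\emph{Step 1: an estimate for $S$.} Let $x=E_1^-(p)\in D_{\rho+1}$ and $t=d(x,p)$. By (\ref{eq:delta}), $t$ is bounded independently of $\eta$. Since $f'(\delta(p)/\eta)=\sinh2t$, it follows that $\delta(p)=O(\eta)$, uniformly in $x$. By convexity of $f$, we also have $H_1(p)\leq\delta(p)\sinh2t$. So for small $\eta$ Lemma \ref{lem:pos} yields
\begin{equation}\label{eq:S}
p\in D_r\qquad\text{and}\qquad S(x)\geq c\min(t,1).
\end{equation}

\emph{Step 2: a modification at infinity.} Let $\beta:\CH\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $\bigcup_s\phi_s(D_{\rho+1})$. Let $\tilde\phi_s$ be the flow of $\beta G_s$, and $\tilde S(x)$ the action of its trajectory starting at $x$. Then $\tilde S$ has compact support. On $D_{\rho+1}$ we have $\tilde\phi_s=\phi_s$ and $\tilde S=S$.

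Let $\chi\geq0$ be a smooth convex function of $y=\pi|x|^2$ which vanishes exactly on $D_\rho$ and equals $by-b'$ outside $D_{\rho+1}$. After multiplying it by a large constant, we may assume that $b>1$ is irrational, that $\chi\geq y$ outside $D_{\rho+1}$, and that $b'>C+\max|\tilde S|$. Its flow $R_s$ preserves $|x|$, and the action of a trajectory over $[0,1]$ is $\kappa=y\chi'-\chi\geq0$.

The isotopy $R_s\circ\tilde\phi_s$ is generated by $\chi+(\beta G_s)\circ R_{-s}$. Call its end point $\psi$. Its action function is $\tilde S+\kappa\circ\psi$, since both functions are primitives of $\psi^*\lambda-\lambda$ vanishing at $o$. Run this isotopy $k$ times at $k$ times the speed, and let $Q_s$ be the resulting Hamiltonian. It is nonnegative on $D_r$, at least $kg_0$ on $D_{\rho+1}\setminus D_r$, and at least $y$ elsewhere. Hence $Q_s\geq y-C$, and Lemma \ref{lem:HZ} applies. We obtain points $x_1,\dots,x_k$ with $\psi(x_i)=x_{i+1}$, indices being taken modulo $k$, and
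\begin{equation}\label{eq:action}
0<\textstyle\sum_{i=1}^k(\tilde S+\kappa)(x_i)\leq C .
\end{equation}

\emph{Step 3: the location of the orbit.} The function $\tilde S+\kappa$ is nonnegative on $D_{\rho+1}$ and greater than $C$ elsewhere. So all the $x_i$ lie in $D_{\rho+1}$. By (\ref{eq:S}), $\phi_1(x_i)$ is the reflection of $x_i$ in a point of $D_r$, whence $d(o,x_{i+1})\geq d(o,x_i)-2r$.

If some $x_i$ were outside $D_\rho$, then $M$ consecutive points would lie outside $D_{r+1}$. For each of them $t\geq1$, so the sum in (\ref{eq:action}) would be at least $Mc>C$. Thus all the points lie in $D_\rho$, where $R_s$ is the identity, and $\phi_1(x_i)=x_{i+1}$. None of them lies in $K$, because points of $K$ are fixed and have zero action.

\emph{Step 4: the limit.} Let $\eta\to0$. The sides of the polygons $x_1\cdots x_k$ have positive and bounded length. Their direction at the midpoint is $J\nu$, and by Step 1 the midpoints approach $N$. Lemma \ref{lem:limit}, applied to a subsequence, gives a fixed point of $B^k$. Since $B$ has no fixed points, its least period is $k$ when $k$ is prime.
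\end{proof}

\section{The orbits contained in complex lines}

A real hypersurface is called \emph{Hopf} if $AJ\nu=\alpha J\nu$ for some function $\alpha$. We need the theorem of Ki and Suh \cite{KiSuh} (see also \cite{NR}) that $\alpha$ is constant on every connected Hopf hypersurface of $\CH$, $n\geq2$. The last part of the proof is a form of the description of Hopf hypersurfaces as tubes, due to Cecil and Ryan \cite{CR}; for compact hypersurfaces of $\CH$ see Borisenko \cite{Bor}.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Spheres have the stated property by (\ref{eq:sphere}). Conversely, assume that it holds. For $p\in N$, let $L(p)$ be the complex line tangent to $\nu(p)$. It contains the geodesic $F(p,\cdot)$. Two distinct points lie in a unique complex line, so the hypothesis says that
\begin{equation}\label{eq:L}
F(p,t)=F(p',-t')\ \text{ with }t,t'>0\quad\Longrightarrow\quad L(p)=L(p').
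\end{equation}

Let $L$ be one of these lines. It meets the interior of $K$, so $\Gamma=L\cap N$ is a smooth oval in $L$. The set of $p\in\Gamma$ with $L(p)=L$ is nonempty and closed. Let $p$ belong to it, and let $x\neq p$ move along the tangent line of $\Gamma$ at $p$. By (\ref{eq:L}), the other characteristic geodesic through $x$ lies in $L$. It is therefore the second tangent from $x$ to $\Gamma$, and its point of contact $p'$ satisfies $L(p')=L$. These points fill a punctured neighborhood of $p$ in $\Gamma$. So the set is also open, and it equals $\Gamma$.

Thus $\nu$ is tangent to $L$ all along $\Gamma$, and $J\nu$ is tangent to $\Gamma$. Since $L$ is totally geodesic, $AJ\nu=\nabla_{J\nu}\nu$ is tangent to both $L$ and $N$. Hence $N$ is Hopf, and $\alpha$ is the geodesic curvature of $\Gamma$. By the theorem of Ki and Suh, all the ovals $\Gamma$ are circles of the same radius $r$.

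Apply the geodesic flow for time $-r$ to the normals $\nu(p)$. We obtain a compact connected submanifold $\Sigma$ of the unit tangent bundle, of dimension $2n-1$. The flow preserves the canonical contact form. So a curve in $\Sigma$ through a vector $e$, whose foot point has velocity $Y$, satisfies $\langle e,Y\rangle=0$. The normals along $\Gamma$ are carried to all the unit vectors tangent to $L$ at the center of $\Gamma$. Hence $\Sigma$ is invariant under $e\mapsto e^{i\theta}e$, and we also have $\langle Je,Y\rangle=0$.

Identify $\C e$ with its orthogonal complex hyperplane. Then $\Sigma/S^1$ becomes a compact submanifold of the projectivized holomorphic cotangent bundle of $\CH$. It has real dimension $2n-2$ and is tangent to the holomorphic contact distribution, whose complex rank is $2n-2$. A local holomorphic contact form vanishes on $\Sigma/S^1$, and so does its differential. The complex span of each tangent space is therefore isotropic, of complex dimension at most $n-1$. Consequently each tangent space is already complex.

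Thus $\Sigma/S^1$ is a compact connected complex manifold. Its projection to $\CH$, which is biholomorphic to a ball, is holomorphic and hence constant. All the circles $\Gamma$ have the same center, and $N$ is the sphere of radius $r$ about it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} P. Albers, A. Ch\'avez C\'aliz, S. Tabachnikov, \textsl{Outer symplectic billiards}, arXiv:2409.07990.

\bibitem{BR} V. Benci, P. H. Rabinowitz, \textsl{Critical point theorems for indefinite functionals}, Invent. Math. 52 (1979) 241--273.

\bibitem{Bor} A. A. Borisenko, \textsl{On the global structure of Hopf hypersurfaces in a complex space form}, Illinois J. Math. 45 (2001) 265--277.

\bibitem{CR} T. E. Cecil, P. J. Ryan, \textsl{Focal sets and real hypersurfaces in complex projective space}, Trans. Amer. Math. Soc. 269 (1982) 481--499.

\bibitem{Dold} A. Dold, \textsl{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. 19 (1983) 65--69.

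\bibitem{GHS} Y. Godoy, M. Harrison, M. Salvai, \textsl{Outer billiards in the spaces of oriented geodesics of the three-dimensional space forms}, J. Lond. Math. Soc. (2) 109 (2024) e12922.

\bibitem{GS} Y. Godoy, M. Salvai, \textsl{Outer billiards in the complex hyperbolic plane}, arXiv:2503.06865.

\bibitem{Goldman} W. M. Goldman, \textsl{Complex hyperbolic geometry}, Oxford University Press (1999).

\bibitem{HZ} H. Hofer, E. Zehnder, \textsl{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, Basel (1994).

\bibitem{KS} R. Karasev, A. Sharipova, \textsl{Convex bodies with all characteristics planar}, Int. Math. Res. Not. (2024), no. 10, 8104--8121.

\bibitem{KiSuh} U-H. Ki, Y. J. Suh, \textsl{On real hypersurfaces of a complex space form}, Math. J. Okayama Univ. 32 (1990) 207--221.

\bibitem{Moser} J. Moser, \textsl{Is the solar system stable?}, Math. Intelligencer 1 (1978) 65--71.

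\bibitem{NR} R. Niebergall, P. J. Ryan, \textsl{Real hypersurfaces in complex space forms}, in: Tight and taut submanifolds, Math. Sci. Res. Inst. Publ. 32, Cambridge University Press (1997) 233--305.

\bibitem{Palais} R. S. Palais, \textsl{Lusternik--Schnirelman theory on Banach manifolds}, Topology 5 (1966) 115--132.

\bibitem{RO} P. de M. Rios, A. M. Ozorio de Almeida, \textsl{A variational principle for actions on symmetric symplectic spaces}, J. Geom. Phys. 51 (2004) 404--441.

\bibitem{Tdual} S. Tabachnikov, \textsl{On the dual billiard problem}, Adv. Math. 115 (1995) 221--249.

\bibitem{Thyp} S. Tabachnikov, \textsl{Dual billiards in the hyperbolic plane}, Nonlinearity 15 (2002) 1051--1072.

\bibitem{Tthree} S. Tabachnikov, \textsl{On three-periodic trajectories of multi-dimensional dual billiards}, Algebr. Geom. Topol. 3 (2003) 993--1004.

\bibitem{W} A. Weinstein, \textsl{Traces and triangles in symmetric symplectic spaces}, Contemp. Math. 179 (1994) 261--270.

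\end{thebibliography}
\end{document}
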